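# The Approximability of Dynamic Pricing in Networks with Externalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monopolist sells to consumers in a social network. Each consumer has a private type, and her value rises, with diminishing returns, as her peers adopt the good. The monopolist chooses adaptively whom to approach and at what price. For general type distributions, the best guarantee known for this problem has been the factor 1/4 of Hartline, Mirrokni and Sundararajan (2008). We determine the best possible guarantee in three settings. First, when the type is added to an arbitrary submodular network effect, we compute in polynomial time a strategy that earns $1/2-\varepsilon$ of the optimal revenue, even when the benchmark includes every Bayesian mechanism. Second, when the type multiplies a linear network effect, we obtain $1/2$. Both constants are optimal under the Unique Games Conjecture. Third, when the type also determines which peers matter, we prove that it is NP-hard to improve on 1/4. For a type that multiplies a submodular network effect we obtain $0.457$, and here a gap to $1/2$ remains.

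## 1. Introduction

A firm that sells a network good has two uses for each consumer. It can charge her a high price, or it can make sure that she adopts, so that her peers will pay more. Data on social interactions promise to tell the firm which consumer to use in which way. How much of this promise can be realized?

Candogan, Bimpikis and Ozdaglar (2012) study this question for static prices, complete information and linear-quadratic utilities, and relate the optimal prices to Bonacich centrality. They propose dynamic pricing under incomplete information as a next step. We take up the version in which the unknowns are the consumers' own values, in the sequential model of Hartline, Mirrokni and Sundararajan (2008). The optimal policy is then a decision tree of exponential size, and we ask what fraction of its revenue can be secured in polynomial time. The answer depends on what the consumers know privately.

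First, suppose that the private information is a consumer's stand-alone value. For every type distribution and every submodular network effect, we obtain half of the optimal revenue, up to an arbitrarily small sampling error. The prices come from a linear program whose coefficients are Banzhaf indices of influence.

Second, suppose that the private information is the intensity with which a consumer values the network. An offer that is sure to be accepted may now earn nothing, so influence and revenue are in direct conflict. We still obtain one half when network effects are linear, and $0.457$ when they are submodular.

Finally, suppose that a consumer's type also affects the weights she puts on her peers. We show that it is then NP-hard to improve on the guarantee obtained by giving the good to a random half of the population.

| Value $v_i(\theta_i,S)$ | Network effect | Polynomial time | Hard to exceed |
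|---|---|---|---|
| $\theta_i+h_i(S)$ | submodular | $1/2-\varepsilon$ (Theorem 1) | $1/2$ (known) |
| $\theta_i\,h_i(S)$ | linear | $1/2$ (Theorem 2) | $1/2$ (known) |
| $\theta_i\,h_i(S)$ | submodular | $0.457$ (Theorem 3) | $1/2$ (known) |
| nondecreasing in $\theta_i$ | linear or submodular | $1/4$ (known) | $1/4$ (Theorem 4) |

The closest work is Hartline et al. (2008). They assume that the best revenue from a single offer is a monotone submodular function of the set of owners. They show that *influence-and-exploit* strategies earn $1/4$ of the optimum, and $e/(4e-2)\approx0.306$ under monotone hazard rates. They also show that the problem with known values contains Maximum Acyclic Subgraph. Combined with Guruswami et al. (2011), this gives the barrier at $1/2$. Our first two theorems thus show that private information causes no further loss in the worst case.

Fotakis and Siminelakis (2012) use semidefinite programming to reach $0.5011$ on directed networks when a *uniform* type multiplies a linear effect. Their benchmark consists of strategies with a fixed order and fixed acceptance probabilities. We do not improve their constant in that special case. Our results hold for arbitrary distributions and against all adaptive strategies. Chen et al. (2011) study simultaneous pricing with additive types, and Haghpanah et al. (2013) study auctions with multiplicative types.

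Several of our tools come from elsewhere. Revenue curves and ex ante relaxations are due to Myerson (1981), Bulow and Roberts (1989) and Alaei (2014). Theorem 3 uses the rounding map $x\mapsto 1/4+x/2$ of Trevisan (1998) and the potential function of the double greedy algorithm of Buchbinder et al. (2015). Theorem 4 combines a partition gadget in the style of Feige (1998) with a standard list-decoding argument.

Section 2 presents the model, and Section 3 describes the class of strategies that we use. Section 4 contains the three algorithms. Section 5 gives the limits on what any algorithm can do, and Section 6 concludes. Proofs are in the Appendix.

## 2. Model

There is a set $\mathcal I=\{1,\dots,n\}$ of consumers, each of whom wants one unit of a good in unlimited supply. Consumer $i$ has a private type $\theta_i\ge0$. Types are independent, with explicitly given finite distributions. If $S$ is the current set of owners, her value, net of the marginal cost, is $v_i(\theta_i,S)$. This value does not depend on whether $i\in S$.

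**Assumption 1.** The value $v_i(\theta,S)$ is nonnegative, nondecreasing in $\theta$, and nondecreasing and submodular in $S$.

A *strategy* repeats the following two stages until each consumer has been approached once.

**Stage 1 (Pricing):** The monopolist selects a new consumer $i$ and a price $p\in[0,\infty]$. Her choice may be random and may depend on all earlier outcomes.

**Stage 2 (Consumption):** Consumer $i$ buys if and only if $v_i(\theta_i,S)\ge p$.

Let $\mathrm{OPT}$ be the largest expected revenue of a strategy. An algorithm *attains* the ratio $\alpha$ if it computes and executes, in polynomial time, a strategy with expected revenue at least $\alpha\,\mathrm{OPT}$. The expectation includes the algorithm's own randomness.

We single out two specifications:
$$\text{additive: } v_i=\theta_i+h_i(S),\qquad\qquad \text{multiplicative: } v_i=\theta_i\,h_i(S).$$
The *network effect* $h_i$ is nonnegative, nondecreasing and submodular, and is given by a value oracle. We write $\bar h_i=h_i(\mathcal I)$. The effect is *linear* if $h_i(S)=g_{i0}+\sum_{j\in S}g_{ij}$ with nonnegative weights and $g_{ii}=0$. No symmetry of the network and no regularity of the distributions is assumed.

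## 3. Offers and Schedules

It is convenient to describe an offer by the probability that it is accepted.

**Definition 1 (Revenue Curve).** The revenue curve $\rho_i$ is the least concave function on $[0,1]$ lying above $(0,0)$ and above the points $\big(\Pr[\theta_i\ge\tau],\ \tau\Pr[\theta_i\ge\tau]\big)$, for $\tau$ in the support of $\theta_i$.

For each $q\in[0,1]$ there is a random threshold $\tau$, taking at most two values, such that $\Pr[\theta_i\ge\tau]=q$ and $E[\tau\mathbf 1_{\theta_i\ge\tau}]=\rho_i(q)$. We allow $\tau=\infty$, which means no sale. An *offer at rate $q$* draws this threshold and quotes the price $v_i(\tau,S)$.

**Definition 2 (Schedule).** In a schedule, each consumer $i$ is independently assigned a random pair $(t_i,q_i)$, where $t_i$ has no atoms. Consumers are approached in increasing order of $t_i$, and $i$ receives an offer at rate $q_i$. Her *adoption curve* is $Z_i(t)=E[q_i\mathbf 1_{t_i\le t}]$.

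An offer is *early* if its time is uniform on $[-1,0]$, and *late* if its time is uniform on $[1,2]$.

Let $H_i(\mathbf z)$ be the expectation of $h_i(S)$ when each $j$ belongs to $S$ independently with probability $z_j$. By submodularity, the partial derivatives of $H_i$ are nonincreasing in every coordinate. Hence, for $\mathbf z\le\mathbf z'$ and $t\in[0,1]$,
$$(\mathbf z'-\mathbf z)\cdot\nabla H_i(\mathbf z')\le H_i(\mathbf z')-H_i(\mathbf z)\le(\mathbf z'-\mathbf z)\cdot\nabla H_i(\mathbf z),\qquad H_i(t\mathbf z)\ge tH_i(\mathbf z).\tag{1}$$

**Lemma 1.** *Under a schedule, the expected revenue from consumer $i$, given $(t_i,q_i)=(t,q)$, is at least $\rho_i(q)+qH_i(\mathbf Z(t))$ in the additive model, and at least $\rho_i(q)H_i(\mathbf Z(t))$ in the multiplicative model.*

## 4. Approximately Optimal Pricing

In each of the three settings below we bound $\mathrm{OPT}$ in terms of the purchase probabilities $x_i$. We then ask each consumer to deliver an adoption curve that depends only on her own $x_i$, and we show that she can do so while paying her share of the bound.

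### 4.1. Additive Types

In this subsection we also allow a stronger benchmark. Let $\mathrm{OPT}_M$ be the largest revenue of a Bayesian incentive compatible and interim individually rational mechanism, in which a buyer enjoys the network effect of *all* eventual owners. This benchmark covers static prices followed by an equilibrium of the consumers.

**Definition 3 (Banzhaf Influence).** The influence of $j$ on $i$ is $B_{ij}=\partial_jH_i(\tfrac12\mathbf 1)$. It is the expected marginal contribution of $j$ to $h_i$ at a uniformly random set (Banzhaf 1965).

Let $K_i=\frac34\bar h_i+\frac12H_i(\frac12\mathbf 1)$, and define on $[0,1]^n$ the concave, piecewise linear function
$$U(\mathbf x)=\sum_i\Big[\rho_i(x_i)+K_ix_i-\frac14\sum_jB_{ij}\,(x_i-x_j)_+\Big].\tag{2}$$

**Algorithm 1: Pricing with additive types**

- **STEP 1.** Estimate $K_i$ and $B_{ij}$ by sampling.
- **STEP 2.** Maximize (2) by linear programming, and set $T_i=(1+x_i)/2$.
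- **STEP 3.** Give each consumer $i$ an offer at rate $T_i$, at a time uniform on $[0,T_i]$.

**Theorem 1.** *In the additive model, $\max\{\mathrm{OPT},\mathrm{OPT}_M\}\le\max_{\mathbf x}U(\mathbf x)$. For every $\mathbf x$, the schedule of Step 3 earns at least $U(\mathbf x)/2$. Consequently, Algorithm 1 earns at least $(1/2-\varepsilon)\max\{\mathrm{OPT},\mathrm{OPT}_M\}$, in time polynomial in the input size and $1/\varepsilon$.*

The prices have a simple structure. Consumer $i$ pays a markup equal to her current network benefit $h_i(S)$, plus a base price determined by $x_i$. At a maximum of (2), $x_i$ maximizes
$$\rho_i(x)+\Big(K_i-\sum_j\varphi_{ij}+\sum_k\varphi_{ki}\Big)x,$$
where $\varphi_{ij}\in[0,B_{ij}/4]$ equals $B_{ij}/4$ if $x_i>x_j$ and equals $0$ if $x_i<x_j$. Thus a consumer is discounted for her influence on peers who are more likely to buy than she is.

Against $\mathrm{OPT}_M$, the factor $1/2$ cannot be improved even with unlimited computation. If $\theta_i\equiv0$ and $h_i(S)=|S\setminus\{i\}|$, then $\mathrm{OPT}=n(n-1)/2$, while $\mathrm{OPT}_M=n(n-1)$. The guarantee against $\mathrm{OPT}$ also extends to divisible goods, as we note after the proof.

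### 4.2. Multiplicative Types and Linear Network Effects

In the multiplicative model a consumer with $\bar h_i=0$ never pays. We give her an early offer at rate 1 and omit her term from all sums.

For $q\le1$, let $\bar\rho_i(q)=\max\{\rho_i(q'):q'\in[0,1],\ q'\ge q\}$. A *best offer at rate at least $q$* is an offer at a rate that attains this maximum. The function $\bar\rho_i$ is concave and nonincreasing, so we can write $\bar\rho_i(q)=\min_k[a_{ik}+b_{ik}(1-q)]$, with one pair $a_{ik},b_{ik}\ge0$ for each linear piece. Define
$$\psi_i(x,y)=\min_k\,[a_{ik}\,y+b_{ik}(1-x)].\tag{3}$$
Then $\psi_i(x,y)=y\,\bar\rho_i\big(1-\frac{1-x}{y}\big)$ for $y>0$, and $\psi_i(x,0)=0$.

**Lemma 2.** *Let $S^*$ be the final set of owners under any strategy in the multiplicative model. The expected revenue from $i$ is at most $\bar h_i\,\psi_i\big(\Pr[i\in S^*],\ E[h_i(S^*)]/\bar h_i\big)$.*

For linear effects, $E[h_i(S^*)]$ depends only on the purchase probabilities. Therefore $\mathrm{OPT}$ is at most the value of the linear program
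$$\max_{\mathbf x\in[0,1]^n}\ \sum_i\bar h_i\,\psi_i\big(x_i,\ H_i(\mathbf x)/\bar h_i\big).\tag{4}$$

Two separate obstacles each cost a factor of two relative to (4). One is the choice of the order, and the other is the choice between influence and revenue. The following algorithm pays this factor only once.

**Algorithm 2: Pricing with multiplicative types**

- **STEP 1.** Solve (4). Set $\hat x_i=\max\{x_i,\frac12\}$ and $y_i=H_i(\hat{\mathbf x})/\bar h_i\in[\frac12,1]$.
- **STEP 2.** If $x_i\le\frac12$, give $i$, with equal probabilities, either an early offer at rate 1 or a late offer at a rate maximizing $\rho_i$.
- **STEP 3.** Otherwise, write $x=x_i$, $y=y_i$, $m=\min\{x,y\}$ and $q=(x+y-1)/y$.
  - With probability $1-m$, make an early offer at rate 1.
  - With probability $(x+m-1)/q$, draw $z$ uniformly from $[1-m,x]$. Make a best offer at rate at least $q$, at time $z$ if $z\le\frac12$ and at time $z+1-x$ otherwise.
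  - With the remaining probability, make a late best offer at rate at least $q$.

**Theorem 2.** *In the multiplicative model with linear network effects, Algorithm 2 earns at least half of the value of (4). In particular, it attains the ratio $1/2$.*

### 4.3. Multiplicative Types and Submodular Network Effects

When $h_i$ is not linear, an adaptive strategy can gain by correlating the purchases of $i$'s peers. The next lemma controls this gain with a linear bound that can be sampled. We write $f(j\mid A)=f(A\cup\{j\})-f(A)$.

**Lemma 3.** *Let $f$ be submodular on $\mathcal I$, let $\mathbf x\in[0,1]^n$, and let $z_j=\frac14+\frac{x_j}2$. Let $R$ contain each $j$ independently with probability $z_j$. Put $R_{<j}=R\cap\{1,\dots,j-1\}$ and*
$$m_j=E\big[(1-z_j)\,f(j\mid R_{<j})+z_j\,f(j\mid R_{<j}\cup\{j+1,\dots,n\})\big].$$
*Then, for every set $S$,*
$$f(S)+\tfrac12\big(f(\emptyset)+f(\mathcal I)\big)\le2E[f(R)]+\sum_jm_j\,(\mathbf 1_{j\in S}-x_j).$$

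We use these bounds as directions of ascent in the space of purchase probabilities.

**Theorem 3.** *In the multiplicative model with submodular network effects, the ratio $117/256-\varepsilon$ is attainable in time polynomial in the input size and $1/\varepsilon$. In particular, $0.457$ is attainable.*

## 5. When does it pay to target consumers?

A monopolist who does not target at all can still secure a constant fraction of the optimum. The argument is that of Hartline et al. (2008).

**Proposition 1.** *Under Assumption 1, give the good to each consumer independently with probability $1/2$, and then make each remaining consumer the offer that maximizes her expected payment. This strategy attains the ratio $1/4$.*

At the other end, the same paper and Guruswami et al. (2011) imply that Theorems 1 and 2 cannot be improved.

**Proposition 2.** *Under the Unique Games Conjecture, it is NP-hard to approximate $\mathrm{OPT}$ within $1/2+\varepsilon$, for any $\varepsilon>0$. This holds in both the additive and the multiplicative model, even with linear network effects.*

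A proof of the conjecture has recently been announced (OpenAI 2026). None of our other results depends on it.

The factor $1/2$ does require knowledge of the network. Call a schedule *blind* if its times and rates are chosen without knowing the functions $h_i$. The quoted prices may still depend on $h_i(S)$.

**Proposition 3.** *Blind schedules cannot guarantee any constant ratio above $1/3$ in the additive model, or above $1/4$ in the multiplicative model, even with linear network effects.*

So in these two models, network data raise the worst-case guarantee. Our last result shows that this benefit disappears when the link weights are private. The monopolist may know their distribution exactly, but she cannot make use of it in polynomial time.

**Theorem 4.** *For every $\varepsilon>0$, it is NP-hard to approximate $\mathrm{OPT}$ within $1/4+\varepsilon$ in each of the following cases.*

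1. *Assumption 1 holds, and $v_i(\theta,S)=\sum_{j\in S}g_{ij}(\theta)$, with weights that are nonnegative and nondecreasing in $\theta$.*
2. *Values are nonnegative and nondecreasing in $\theta$ and $S$, though not necessarily submodular, and the single-offer revenue $\max_pp\Pr[v_i(\theta_i,S)\ge p]$ is linear in $S$.*

*In particular, no algorithm attains the ratio $1/4+\varepsilon$ in either case, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

Part 1 shows that Proposition 1 is tight. Part 2 shows that the factor $1/4$ of Hartline et al. is also tight under their own hypothesis.

## 6. Conclusions

We have determined how well a monopolist can price dynamically in a network, for three kinds of private information. If consumers privately know their stand-alone values, or the intensity of a linear network effect, the best polynomial-time guarantee is one half. It is reached by strategies that fix the order and the acceptance probabilities in advance. If consumers privately know whom they care about, the best guarantee is one quarter, and a random giveaway reaches it.

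One case is not settled. For multiplicative types with submodular effects, the threshold lies between $117/256$ and $1/2$. We expect that it equals $1/2$, but we have not proved this. Our analysis also treats consumers as myopic and assumes that every value covers the marginal cost. Removing either restriction is an open problem.

## Appendix

### Proof of Lemma 1

Let $\tau_j$ be the threshold drawn for $j$, and let $Y_j=\mathbf 1_{\theta_j\ge\tau_j}$. A consumer with $Y_j=1$ buys, and the pairs $(t_j,Y_j)$ are independent across consumers. When $i$ is approached at time $t$, the owners therefore include the set $A=\{j\ne i:t_j<t,\ Y_j=1\}$. This set is independent of $(\tau_i,\theta_i)$, and $E[h_i(A)]=H_i(\mathbf Z(t))$. Consumer $i$ pays at least $Y_i\,v_i(\tau_i,A)$. Taking expectations gives both claims. ∎

### Proof of Theorem 1

**The upper bound.** Fix $i$, and let $D_i=2H_i(\frac12\mathbf 1)$, so that $K_i=(3\bar h_i+D_i)/4$. By (1), $D_i\ge\bar h_i$. Also by (1), for every set $S$,
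$$H_i(\tfrac12\mathbf 1)\ge H_i(\tfrac12\mathbf 1_S)+\tfrac12\sum_{j\notin S}B_{ij}\ge\tfrac12h_i(S)+\tfrac12\sum_{j\notin S}B_{ij}.$$
Thus $h_i(S)\le D_i-\sum_{j\notin S}B_{ij}$. We average this inequality with $h_i(S)\le\bar h_i$, using weights $\frac14$ and $\frac34$, and obtain
$$h_i(S)\le K_i-\tfrac14\sum_{j\notin S}B_{ij}.\tag{5}$$
Let $S^*$ be the final set of owners under a strategy or a mechanism, and let $x_j=\Pr[j\in S^*]$. Since $\Pr[i\in S^*,j\notin S^*]\ge(x_i-x_j)_+$,
$$E[\mathbf 1_{i\in S^*}h_i(S^*)]\le K_ix_i-\tfrac14\sum_jB_{ij}(x_i-x_j)_+.$$
Define the *net payment* of $i$ as her payment minus $\mathbf 1_{i\in S^*}h_i(S^*)$. It remains to show that its expectation is at most $\rho_i(x_i)$.

For a strategy, condition on the history and the price $p$ at the moment when $i$ is approached. These are independent of $\theta_i$. She buys if and only if $\theta_i\ge\tau:=p-h_i(S)$, and her net payment is then at most $\tau$. If $q$ is the probability of this event, then $\tau q\le\rho_i(q)$. Since $E[q]=x_i$, Jensen's inequality gives the claim.

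For a mechanism, let $\theta^1<\theta^2<\cdots$ be the types of $i$. Let $\xi^k$ and $P^k$ be her allocation probability and expected net payment when she reports $\theta^k$, and put $\xi^0=P^0=0$. Type $\theta$ obtains utility $\theta\xi^k-P^k$ from this report. Incentive compatibility and individual rationality give $\xi^k\ge\xi^{k-1}$ and $P^k-P^{k-1}\le\theta^k(\xi^k-\xi^{k-1})$. With $q_k=\Pr[\theta_i\ge\theta^k]$, the expected net payment is thus at most
$$\sum_k(\xi^k-\xi^{k-1})\,\theta^kq_k\le\rho_i\Big(\sum_k(\xi^k-\xi^{k-1})\,q_k\Big)=\rho_i(x_i),$$
by concavity and $\rho_i(0)=0$.

**The schedule.** The adoption curves are $Z_j(t)=\min\{t,T_j\}$ for $t\ge0$. By Lemma 1, consumer $i$ pays in expectation at least
$$\rho_i(T_i)+\int_0^{T_i}H_i(\mathbf Z(t))\,dt.$$
Concavity and $\rho_i(1)\ge0$ give $\rho_i(T_i)\ge\rho_i(x_i)/2$.

Every $T_j$ is at least $\frac12$. For $t\le\frac12$ we therefore have $\mathbf Z(t)=t\mathbf 1$, and $H_i(\mathbf Z(t))\ge tD_i$ by (1). For $t\ge\frac12$ we have $\frac12\mathbf 1\le\mathbf Z(t)\le t\mathbf 1$, and (1) gives
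$$H_i(\mathbf Z(t))\ge t\,\bar h_i-\sum_jB_{ij}(t-T_j)_+.$$
Integrating,
$$8\int_0^{T_i}H_i(\mathbf Z(t))\,dt\ge D_i+(2x_i+x_i^2)\,\bar h_i-\sum_jB_{ij}(x_i-x_j)_+^2.$$
Now $(x_i-x_j)_+^2\le(x_i-x_j)_+$, and
$$D_i+(2x_i+x_i^2)\,\bar h_i-4K_ix_i=(1-x_i)(D_i-x_i\bar h_i)\ge0.$$
Hence $i$ pays at least half of her term in (2).

**Sampling.** All sampled quantities for consumer $i$ lie in $[0,\bar h_i]$. By Hoeffding's inequality, polynomially many samples estimate every $K_i$ and $B_{ij}$ within $\eta\bar h_i/(2n)$, with probability at least $1-\eta$. The estimated objective is then uniformly within $\eta\sum_i\bar h_i\le\eta\,U(\mathbf 1)$ of $U$. The expected revenue is therefore at least $(1-\eta)(1-2\eta)\max U/2$, and we take $\eta=\varepsilon/2$. ∎

**Remark (Divisible goods).** Suppose that $i$ chooses a quantity $\xi_i\in[0,1]$ to maximize $f_i(\xi_i,\theta_i)+\xi_iH_i(\boldsymbol\xi)-p\xi_i$. Here $\boldsymbol\xi$ lists the quantities bought so far, $f_i$ is concave and nondecreasing in $\xi_i$, and ties are broken upward. This is the general form of utility in Candogan et al. (2012). At the unit price $\tau+H_i(\boldsymbol\xi)$, her demand depends only on $\tau$ and $\theta_i$. Define $\rho_i$ and rates using expected quantities in place of probabilities. Then Lemma 1 and (5) extend by multilinearity, and $E[\xi_i(1-\xi_j)]\ge(E\xi_i-E\xi_j)_+$. The proof above thus shows that the schedule for a maximizer of $U$ earns half of the revenue of any adaptive sequence of unit prices.

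### Proof of Lemma 2

Condition on the history and the price at the moment when $i$ is approached. Let $q$ be the conditional probability that she buys, and let $W=h_i(S)/\bar h_i\in[0,1]$. Her conditional expected payment is at most $\bar h_iW\rho_i(q)$. For every $k$,
$$W\rho_i(q)\le a_{ik}W+b_{ik}(1-q).$$
We have $E[q]=\Pr[i\in S^*]$ and $E[W]\le E[h_i(S^*)]/\bar h_i$. Take expectations and minimize over $k$. ∎

### Proof of Theorem 2

For $x\in[\frac12,1]$, define
$$\zeta(x,t)=\begin{cases}\max\{1-x,\ t\},&0\le t\le\frac12,\\[2pt] \max\{\frac12,\ x+t-1\},&\frac12\le t\le1.\end{cases}$$
This function is convex in $x$, and $\zeta(x,1)=x$.

**Adoption curves.** We claim that $Z_i(t)\ge\zeta(\hat x_i,t)$ on $[0,1]$ for every $i$. In Step 2, $Z_i(t)\ge\frac12=\zeta(\frac12,t)$.

In Step 3 the probabilities are well defined. Indeed, $m(1-q)=m(1-x)/y\le1-x$, which is equivalent to $(x+m-1)/q\le m$. The variable $z$ has density $1/q$ on $[1-m,x]$, and each of these offers has rate at least $q$. Hence $Z_i(t)\ge\max\{1-m,t\}$ for $t\le\frac12$, and $Z_i(t)\ge\max\{\frac12,x+t-1\}$ for $t\ge\frac12$. Since $m\le x$, the claim follows.

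**Network effects.** The number $y_i$ is an average of the $\hat x_j$ with weights $g_{ij}/\bar h_i$, where the constant term $g_{i0}$ counts as a peer with $\hat x_0=1$ who always owns the good. By the claim and Jensen's inequality,
$$H_i(\mathbf Z(t))\ge\bar h_i\,\zeta(y_i,t)\quad(0\le t\le1),\qquad H_i(\mathbf Z(t))\ge\bar h_i\,y_i\quad(t\ge1).\tag{6}$$

**Revenue.** We show that $i$ pays at least $\frac12\bar h_i\psi_i(x_i,y_i)$. This suffices, because $y_i\ge H_i(\mathbf x)/\bar h_i$ and $\psi_i$ is nondecreasing in its second argument.

In Step 2, the late offer contributes at least $\frac12\bar h_i\,y_i\max\rho_i\ge\frac12\bar h_i\psi_i(x_i,y_i)$.

In Step 3, let $t(z)$ be the time assigned to $z$. By Lemma 1 and (6), $i$ pays at least $\bar h_i\,\bar\rho_i(q)\,J$, where
$$J=my-\frac1q\int_{1-m}^x\big(y-\zeta(y,t(z))\big)\,dz.$$
Put $X=x-\frac12$, $Y=y-\frac12$ and $M=m-\frac12=\min\{X,Y\}$. We split the integral at $\frac12$.

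- For $z\in[1-m,\frac12]$ we have $z\ge1-y$, so $\zeta(y,t(z))=z$. This range contributes $YM+M^2/2$.
- For $z\in(\frac12,x]$ the integrand is $\min\{Y,x-z\}$. This range contributes $XM-M^2/2$.

The integral therefore equals $(X+Y)M=qyM$, and $J=(m-M)y=y/2$. Since $y\bar\rho_i(q)=\psi_i(x,y)$, the proof is complete. ∎

### Proof of Lemma 3

Subscripts denote restrictions of a set to a range of indices. Define
$$\Phi_j=f(R_{\le j}\cup S_{>j})+\tfrac12f(R_{\le j})+\tfrac12f(R_{\le j}\cup\mathcal I_{>j}).$$
Then $\Phi_0$ is the left side of the claimed inequality, and $\Phi_n=2f(R)$.

Fix $j$ and condition on $R_{<j}$. Write $z=z_j$, $x=x_j$ and $s=\mathbf 1_{j\in S}$, and let
$$a=f(j\mid R_{<j}),\qquad e=f(j\mid R_{<j}\cup S_{>j}),\qquad b=f(j\mid R_{<j}\cup\mathcal I_{>j}).$$
Submodularity gives $b\le e\le a$. With $\mu=(1-z)a+zb$, checking $s=0$ and $s=1$ shows that $(z-s)e\ge zb-s\mu$. Therefore,
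$$\begin{aligned}E[\Phi_j-\Phi_{j-1}\mid R_{<j}]+\mu(s-x)&=(z-s)e+\tfrac12za-\tfrac12(1-z)b+\mu(s-x)\\&\ge zb-x\mu+\tfrac12za-\tfrac12(1-z)b\\&=\tfrac18(1-2x)^2(a-b)\ \ge\ 0,\end{aligned}$$
where the last equality uses $z=\frac14+\frac x2$. Take expectations and sum over $j$. ∎

### Proof of Theorem 3

Let $c=117/256$, and define
$$\beta_i(x)=\max_{y\in[0,1]}\frac{\psi_i(x,y)}{y+1/2}.$$
Let $[t]$ denote the projection of $t$ onto $[0,1]$. We first treat a single consumer.

**Lemma 4.** *For every $x\in[0,1]$ one can compute a distribution of $(t_i,q_i)$ such that $Z_i(t)\ge t\,(\frac14+\frac x2)$ on $[0,1]$ and $E\big[\rho_i(q_i)\,[t_i]\big]\ge2c\,\beta_i(x)$.*

*Proof.* If $\beta_i(x)=0$, make an early offer at rate 1. Otherwise, let $y>0$ attain the maximum, and put $e=\min\{1,(1-x)/y\}$ and $z=\frac34-\frac{ye}2$. Then $\psi_i(x,y)=y\bar\rho_i(1-e)$ and $z\ge\frac14+\frac x2$.

Every offer below is either early at rate 1, or a best offer at rate at least $1-e$. It therefore suffices to achieve
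$$Z_i(t)\ge tz\ \text{ on }[0,1],\qquad E\big[[t_i]\big]\ge\frac{4cy}{2y+1}=\frac{117\,y}{64(2y+1)}.\tag{7}$$

Suppose that $y\ge\frac12$. By the AM–GM inequality,
$$z(1+e)=\frac{(3-2ye)(2y+2ye)}{8y}\le\frac{(3+2y)^2}{32y}\le1,$$
where the last step is equivalent to $(2y-1)(2y-9)\le0$. With probability $ze$, make an early offer. With probability $z$, make a best offer at a time uniform on $[e,1]$ (late if $e=1$). With the remaining probability, make a late best offer. Then $Z_i(t)\ge z\max\{e,t\}$, and
$$E\big[[t_i]\big]=1-\frac{z(1+e)}2\ge1-\frac{(3+2y)^2}{64y}=\frac{117\,y}{64(2y+1)}+\frac{(1-y)(8y^2+25y-9)}{64y(2y+1)}.$$
This proves (7). Note also that $E[[t_i]]\ge\frac12$.

Suppose now that $y<\frac12$, and let $\mu=4y/(2y+1)\le1$. With probability $\mu$, use the distribution just constructed for the parameters $(\frac12,e)$. Otherwise, make an early offer. Then $E[[t_i]]\ge\mu/2\ge4cy/(2y+1)$, and $Z_i(t)\ge t\big(1-\mu(1+e)/4\big)$. The last expression is at least $tz$ provided that $\mu(1+e)\le1+2ye$. This condition is linear in $e$. It holds at $e=0$, and at $e=1$ it reads $8y\le(1+2y)^2$. ∎

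Given $\mathbf x$, apply Lemma 4 to every consumer, and let $\Pi(\mathbf x)$ be the revenue of the resulting schedule. Write $\beta_i=\beta_i(x_i)$ and $\mathbf z=\frac14\mathbf 1+\frac12\mathbf x$. Lemma 1 and (1) give
$$\Pi(\mathbf x)\ge2c\sum_i\beta_iH_i(\mathbf z).\tag{8}$$
It remains to find a good $\mathbf x$. Let $1/\eta$ be a large integer, and let $Q=[0,1-\eta]^n$. Put $\rho_i^*=\max\rho_i$ and $V=\sum_i\bar h_i\rho_i^*$. We may assume that $V>0$. The proof of Proposition 1 shows that $V\le4\,\mathrm{OPT}$.

**A linear bound.** Let $S^\circ$ be the final owner set of an optimal strategy with probability $1-\eta$, and let it be empty otherwise. Let $\mathbf x^\circ\in Q$ be its vector of marginals, and let $y_i^\circ=E[h_i(S^\circ)]/\bar h_i$. By Lemma 2 and (3),
$$(1-\eta)\,\mathrm{OPT}\le\sum_i\bar h_i\psi_i(x_i^\circ,y_i^\circ).$$

Fix $\mathbf x\in Q$, and consider $\phi_i(x')=\max_{y\in[0,1]}[\psi_i(x',y)-\beta_iy]$. This function is concave and nonincreasing on $[0,1]$, takes values in $[0,\rho_i^*]$, and satisfies $\phi_i(x_i)=\beta_i/2$. Let $-\lambda_i$ be its right derivative at $x_i$. Since $x_i\le1-\eta$, we have $0\le\lambda_i\le\rho_i^*/\eta$. Let $m_{ij}\in[0,\bar h_i]$ be the coefficients of Lemma 3 for $f=h_i$. Then
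$$\begin{aligned}\bar h_i\psi_i(x_i^\circ,y_i^\circ)&\le\beta_i\big(E[h_i(S^\circ)]+\tfrac12\bar h_i\big)-\bar h_i\lambda_i(x_i^\circ-x_i)\\&\le2\beta_iH_i(\mathbf z)+\beta_i\sum_jm_{ij}(x_j^\circ-x_j)-\bar h_i\lambda_i(x_i^\circ-x_i).\end{aligned}$$
Summing over $i$ and using (8),
$$(1-\eta)\,\mathrm{OPT}\le\frac{\Pi(\mathbf x)}c+\mathbf d(\mathbf x)\cdot(\mathbf x^\circ-\mathbf x),\qquad d_j(\mathbf x)=\sum_i\beta_im_{ij}-\bar h_j\lambda_j.\tag{9}$$

**Gradient ascent.** The numbers $\beta_i\le\rho_i^*$ and $\lambda_i$ can be computed by linear programming. One sample of the set $R$ in Lemma 3 gives an unbiased estimate $\hat{\mathbf d}$ of $\mathbf d(\mathbf x)$, with entries of absolute value at most $V/\eta$. To keep all numbers of polynomial length, round these entries toward zero to multiples of $\eta V/n$.

Start at $\mathbf x^1=\mathbf 0$, and let $\mathbf x^{s+1}$ be the projection of $\mathbf x^s+\alpha\hat{\mathbf d}^s$ onto $Q$. Use $N=n^2/\eta^4$ steps and $\alpha=\eta^3/(nV)$. As in Zinkevich (2003), expanding $\|\mathbf x^{s+1}-\mathbf x^\circ\|^2$ and telescoping gives
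$$\frac1N\sum_{s=1}^N\hat{\mathbf d}^s\cdot(\mathbf x^\circ-\mathbf x^s)\le\frac n{2\alpha N}+\frac{\alpha nV^2}{2\eta^2}=\eta V.$$
The rounding changes each inner product by at most $\eta V$. Choose $s$ uniformly at random and use the schedule of $\mathbf x^s$. By (9),
$$E[\Pi(\mathbf x^s)]\ge c\big((1-\eta)\,\mathrm{OPT}-2\eta V\big)\ge c\,(1-9\eta)\,\mathrm{OPT}.\qquad∎$$

### Proof of Proposition 1

Let $\tau_i$ maximize $\Pr[\theta_i\ge\tau]\,v_i(\tau,\mathcal I)$ over the support of $\theta_i$, and let $V_i$ be the maximum. No offer to $i$ earns more than $V_i$ in expectation, so $\mathrm{OPT}\le\sum_iV_i$. Let $A$ be the set of consumers who get the good for free. With probability $\frac12$ we have $i\notin A$. In that case the price $v_i(\tau_i,A)$ earns at least $V_i/2$ in expectation, by (1) applied to $v_i(\tau_i,\cdot)$. The strategy thus earns at least $\frac14\sum_iV_i$. ∎

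### Proof of Proposition 2

Guruswami et al. (2011) prove that, under the conjecture, it is NP-hard to approximate the maximum weight of an acyclic subgraph of a weighted digraph within $1/2+\varepsilon$. Given a digraph, let $h_i(S)$ be the weight of the arcs from $S$ to $i$. Take $\theta_i\equiv0$ in the additive model and $\theta_i\equiv1$ in the multiplicative model. For any order of the consumers, the best revenue is the weight of the forward arcs. Hence $\mathrm{OPT}$ is the maximum weight of an acyclic subgraph. ∎

### Proof of Proposition 3

Let each type equal $1/\delta$ with probability $\delta$, and $0$ otherwise. Then $\rho_i(q)\le\min\{1,(1-q)/(1-\delta)\}$. Let $\bar q$ be the average of the $n$ rates, and let $(i,j)$ be a uniformly random pair of distinct consumers.

In the multiplicative model, take $h_i(S)=1+M\mathbf 1_{j\in S}$ and $h_k\equiv1$ for $k\ne i$. Then $\mathrm{OPT}\ge M$. On average over $(i,j)$, a blind schedule earns at most
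$$n+\frac{Mn}{(n-1)(1-\delta)}\,E[\bar q(1-\bar q)],$$
and $\bar q(1-\bar q)\le\frac14$.

In the additive model, let $s=E[\bar q]$. If all network effects vanish, the ratio is at most $(1-s)/(1-\delta)$. If instead $h_i(S)=M\mathbf 1_{j\in S}$ and all other effects vanish, then $\mathrm{OPT}\ge M$. The link pays only when $j$ precedes $i$ and both buy. The schedule therefore earns on average at most $n+\frac{Mn}{2(n-1)}E[\bar q^2]$, and $E[\bar q^2]\le s$. Finally, $\min\{1-s,s/2\}\le\frac13$.

In both models, let $M\to\infty$, and then let $n\to\infty$ and $\delta\to0$. ∎

### Proof of Theorem 4

We reduce from Label Cover. An instance is a bipartite graph on $\mathcal U\cup\mathcal V$, regular on each side, with label sets $\Sigma$ and $L$ and a map $\pi_{uv}:\Sigma\to L$ for each edge. Labels $\sigma_u\in\Sigma$ and $\ell_v\in L$ satisfy the edge $uv$ if $\pi_{uv}(\sigma_u)=\ell_v$. For every $\gamma>0$, it is NP-hard to distinguish the following two cases, even when the degrees and label sets are bounded by constants depending only on $\gamma$ (Arora et al. 1998, Raz 1998, Feige 1998):

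- **Yes:** some labeling satisfies all edges.
- **No:** no labeling satisfies more than a fraction $\gamma$ of the edges.

Fix a large integer $k$, and let $\delta=1/k$ and $\gamma=k^{-4}$. A *point* is a pair $(v,w)$ with $v\in\mathcal V$ and $w\in\{1,\dots,k\}^L$. Let $N$ be the number of points. For a set $S$ of points and a uniform $w$, define
$$z_v(S)=\Pr[(v,w)\in S],\qquad z_{v,\ell}(S)=\Pr[(v,w)\in S\mid w_\ell=1].$$
Averaging over the neighbors of $u$, define
$$z_u=\operatorname*{avg}_{v\sim u}z_v,\qquad f_{u,\sigma}=\operatorname*{avg}_{v\sim u}z_{v,\pi_{uv}(\sigma)},\qquad f_u=\max_{\sigma\in\Sigma}f_{u,\sigma}.$$
Each $f_{u,\sigma}$ is a linear function of $S$, with nonnegative weights and values in $[0,1]$.

**Lemma 5.** *In the Yes case there is a set $S_0$ of $\delta N$ points with $f_u(S_0)=1$ for all $u$. In the No case, every $S$ satisfies $\operatorname{avg}_u\big(f_u(S)-z_u(S)\big)_+\le2\delta$.*

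*Proof.* In the Yes case, take a satisfying labeling and let $S_0=\{(v,w):w_{\ell_v}=1\}$.

In the No case, fix $S$ and let $\Lambda_v=\{\ell:z_{v,\ell}>z_v+\delta\}$. The functions $(k\mathbf 1_{w_\ell=1}-1)/\sqrt{k-1}$, for $\ell\in L$, are orthonormal. Their inner products with $w\mapsto\mathbf 1_{(v,w)\in S}$ are $(z_{v,\ell}-z_v)/\sqrt{k-1}$. Bessel's inequality thus gives $|\Lambda_v|\le k^3$.

Let $\sigma_u$ attain $f_u$, and let $e_u$ be the fraction of edges $uv$ at $u$ with $\pi_{uv}(\sigma_u)\in\Lambda_v$. Then $f_u\le z_u+\delta+e_u$. Label each $v$ by a random element of $\Lambda_v$, or arbitrarily if $\Lambda_v$ is empty. In expectation this satisfies a fraction at least $k^{-3}\operatorname{avg}_ue_u$ of the edges. Hence $\operatorname{avg}_ue_u\le\gamma k^3=\delta$. ∎

**Part 1.** The consumers are the points. For $i=(v,w)$, list the linear functions $\operatorname{avg}_{u\sim v}f_{u,\sigma_u}$, one for each choice of $(\sigma_u)_{u\sim v}$, as $F_1,\dots,F_K$. The number $K$ is a constant, and the maximum of these functions is
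$$R_i(S)=\operatorname*{avg}_{u\sim v}f_u(S)\in[0,1].$$
Let $\theta_i\in\{0,\dots,K\}$ satisfy $\Pr[\theta_i\ge r]=\delta^r$. For $i\notin S$, set
$$v_i(\theta,S)=\sum_{r=1}^{\theta}\delta^{-r}F_r(S).$$
These values have the required form. For $r\ge1$,
$$F_r(S)\le\delta^r\,v_i(r,S)\le F_r(S)+2\delta.$$
So some offer earns at least $R_i(S)$ in expectation, and none earns more than $R_i(S)+2\delta$. Moreover, any positive price is accepted with probability at most $\delta$.

In the Yes case, give the good to $S_0$, and then collect at least $1$ in expectation from each remaining consumer. Thus $\mathrm{OPT}\ge(1-\delta)N$.

In the No case, regularity and Lemma 5 give, for every $S$,
$$\frac1N\sum_{i\notin S}R_i(S)=\operatorname*{avg}_u\,(1-z_u)f_u\le\operatorname*{avg}_u\,(1-z_u)z_u+2\delta\le\frac14+2\delta.$$
Consider any strategy. Let $P$ be the set of consumers who are quoted a positive price, and let $S^*$ be the final set of owners. Then $E|P\cap S^*|\le\delta N$. Since $R_i$ is nondecreasing, the expected revenue is at most
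$$E\sum_{i\in P}\big(R_i(S^*)+2\delta\big)\le E\sum_{i\notin S^*}R_i(S^*)+3\delta N\le\big(\tfrac14+5\delta\big)N.$$

**Part 2.** We need an acyclic digraph of total weight 1 in which every directed cut has weight at most $\frac14+\delta$. Such digraphs are known (Alon et al. 2007), and we include a short construction.

Take the vertex set $\{0,1\}^d$ with $d=k^2$. Choose a uniform level $l\in\{1,\dots,d\}$, a uniform prefix $a$ of length $l-1$, and independent uniform suffixes $b,b'$. The weight of an arc is the probability that it equals $a0b\to a1b'$. All arcs increase the lexicographic order.

Given a set of vertices, write its densities among the strings beginning with $a0$ and $a1$ as $z+\Delta$ and $z-\Delta$. The variables $\pm\Delta$ are the increments of a martingale with values in $[0,1]$. Averaging over the level therefore gives $E[\Delta^2]\le1/(4d)$. The weight of the arcs leaving the set is
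$$E[(z+\Delta)(1-z+\Delta)]\le\tfrac14+E|\Delta|+E[\Delta^2]\le\tfrac14+\delta.$$

Replace each point by a copy of this digraph, whose vertices are the consumers. Let $R_i(S)$ now be the weight of the arcs from $S$ to $i$. Let $\bar S$ be the set of points whose copies lie entirely in $S$. Call $S$ *saturated* if $f_u(\bar S)=1$ for all $u$.

With probability $\delta$, consumer $i$ has the high type, and her value is $R_i(S)/\delta$. Otherwise, her value is $R_i(S)$ if $S$ is saturated, and $0$ if it is not. These values are nondecreasing in the type and in $S$. The best single offer earns exactly $R_i(S)$, which is linear.

In the Yes case, give the good to all consumers in the copies of $S_0$. The owner set is then saturated. Sell to every other copy in topological order, at the prices $R_i(S)$. Everyone accepts, and the revenue is $(1-\delta)N$.

In the No case, fix a strategy. Let $S$ be the first saturated owner set, or the final owner set if there is none. Until $S$ is reached, a positive price is accepted with probability at most $\delta$, and the offer earns in expectation at most the current value of $R_i$. As in Part 1, the expected revenue from these offers is at most
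$$E\sum_{i\notin S}R_i(S)+\delta\sum_iR_i(\mathcal I)\le\big(\tfrac14+2\delta\big)N.$$
If $S$ is saturated, Lemma 5 gives $\operatorname{avg}_uz_u(\bar S)\ge1-2\delta$. At most $2\delta N$ copies then contain a consumer who has not bought, and each of them yields at most $1$ in expectation. Hence $\mathrm{OPT}\le(\frac14+4\delta)N$.

In both parts, the ratio of the No bound to the Yes bound tends to $\frac14$ as $k\to\infty$. For fixed $k$, the instances have polynomial size and bounded values. The revenue of any algorithm can thus be estimated by simulation, so an algorithm attaining $1/4+\varepsilon$ would place NP in BPP. ∎
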